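\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmrk}[thm]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{The extent of the lamellar phase for a nonlocal isoperimetric problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Mathematics Subject Classification:} 49Q10, 49Q20, 53E10\\
\noindent{\bf Keywords:} nonlocal isoperimetric, global minimizers, lamellar phase

\begin{abstract}
On a flat torus or a rectangular box $\Omega$ of arbitrary size, we study the sharp interface Ohta--Kawasaki energy
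\[
E^\gamma_\Omega(u)=P_\Omega(\{u=1\})+\gamma\int_\Omega|\nabla v|^2\,dx,\qquad -\Delta v=u-m,
\]
among functions $u\in BV(\Omega;\{\pm1\})$ of mean $m$. We prove that in two dimensions periodic stripes have the least energy per unit area whenever $|m|\le 1/5$, that is, for all volume fractions between $2/5$ and $3/5$. This was known for $m=0$ and for unspecified small $m$, and it is false for $|m|\ge0.31$. In every dimension $n$ we prove that there is a single critical mass $m_n$: lamellae are optimal if and only if $|m|\le m_n$, and they are the only optimal patterns when $|m|<m_n$. The proofs use the curve shortening flow and a sharp lower bound for the torsional rigidity of non-convex domains.
\end{abstract}

\section{Introduction}

The pattern formed by a diblock copolymer depends above all on the proportion of its two components. Comparable amounts produce flat layers, while a marked imbalance produces cylinders or spheres. It has very recently been proved that layers are optimal for equal proportions and for sufficiently small perturbations of these. Our aim is to find out how far the layered phase extends.

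Let $\Omega$ be a flat torus $\R^n/\Lambda$ or a rectangular box in $\R^n$, $n\ge2$. Given $\gamma>0$ and $m\in(-1,1)$, the problem is to minimize
\begin{equation}\label{energy}
E^\gamma_\Omega(u):=P_\Omega(\{u=1\})+\gamma\int_\Omega|\nabla v|^2\,dx
\end{equation}
among $u\in BV(\Omega;\{\pm1\})$ with mean $m$. Here $P_\Omega$ is the perimeter in $\Omega$, and $v$ is the solution of $-\Delta v=u-m$ with zero mean, subject to Neumann conditions in the case of a box. This is the sharp interface form of the model of Ohta and Kawasaki \cite{OK}. We call $u$ \emph{lamellar} if $\{u=1\}$ consists of equally spaced parallel slabs of equal width. The best lamellar pattern has period and energy per unit volume
\begin{equation}\label{lam}
L(\gamma,m)=\Big(\frac{48}{\gamma(1-m^2)^2}\Big)^{1/3},\qquad e(\gamma,m)=\frac{3}{L(\gamma,m)}.
\end{equation}

Minimizers of \eqref{energy} are expected to be essentially periodic, and Alberti, Choksi and Otto \cite{ACO} showed that their energy is uniformly distributed. For a long time lamellar minimizers were known only when $\gamma$ is small \cite{ST,AFM} or, by the work of Morini and Sternberg \cite{MS}, when the domain is thin. Reggiani \cite{R1,R2} has now shown that for $m=0$ no pattern has energy density below $e(\gamma,0)$, in any dimension. In \cite{R2} he extends this to small $|m|$ when $n\le7$. His threshold comes from a compactness argument; a preliminary explicit value for $n=2$, reported there, is of order $2^{-20000}$. The expected threshold in the plane is about $0.30$, where a hexagonal array of discs overtakes the stripes. Reaching a threshold of order $10^{-1}$ for $n=2,3$ is left as an open problem in \cite[Section 1.3]{R2}.

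Our main result, Theorem \ref{main}, solves this problem for $n=2$. It states that on every flat two-dimensional torus and on every rectangle
\begin{equation}\label{goal}
E^\gamma_\Omega(u)\ge e(\gamma,m)\,|\Omega|\qquad\text{for all }u\text{ and all }\gamma>0,
\end{equation}
provided $|m|\le1/5$. This is two thirds of the conjectured range. In particular, for such $m$ the $k$-th pattern in the one-dimensional cascade studied in \cite{MS} is a global minimizer in $(0,a)\times(0,1)$ for \emph{every} width $a$ when $\gamma=6k^3/(1-m^2)^2$.

Our second result, Theorem \ref{critical}, holds in all dimensions. There is a number $m_n$ such that \eqref{goal} holds on all flat $n$-tori if and only if $|m|\le m_n$, and for $|m|<m_n$ only lamellar patterns give equality. Thus optimality of lamellae at one mass implies their optimality and uniqueness at every mass closer to zero. Together with the comparison with discs, the two theorems give
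\[
0.2\le m_2<0.31.
\]

The argument runs as follows. In Section 2 we restate \eqref{goal} in terms of a scale invariant ratio $Q$, equal to $1$ on lamellae. Section 3 extends P\'olya's bound \cite{Po} for the torsional rigidity to non-convex domains, with a mean curvature term. The Euler--Lagrange equation determines this term exactly, and in Section 4 we deduce that $\inf Q$, as a function of $m\in(-1/3,1/3)$, has no local minimum below $1$. This proves Theorem \ref{critical} and reduces Theorem \ref{main} to the single value $m=-1/5$. We treat that value in Section 6 by constructing a trial potential for each component of the minority phase. The difficult components are the simply connected ones. For these we deform the boundary by the curve shortening flow and transplant the potential of a stripe along the distance to the deformed curve. The two estimates of Section 5 show that the length saved by the flow pays for all the errors.

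Several ingredients have a history. Trial functions of the distance to the boundary go back to Makai and P\'olya, and Muratov \cite{Mu} recently used them for a planar liquid drop model. The vector field of Section 3 combines the classical $P$-function \cite{Sp} with the null Lagrangian used in the calibration of \cite{R2}. That a thin set can have positive total curvature only at the expense of bending is also the mechanism behind \cite[Lemma 5.7]{R2}. The reduction to one component is in the spirit of the Lieb--Narnhofer bound \cite{LN}.

\section{A scale invariant form of the problem}

Let $T$ be a flat $n$-torus. We write $\av{f}=|T|^{-1}\int_Tf$, and $\av{f}_\Gamma=|T|^{-1}\int_\Gamma f\,d\mathcal H^{n-1}$ for a hypersurface $\Gamma$. To $A=\{u=1\}$ we associate its volume fraction $\theta=(1+m)/2$, the charge $\rho=\chi_A-\theta$ and the potential $z=v/2$, so that $-\Delta z=\rho$ and $\av z=0$. We set
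\[
P=\frac{\Per(A)}{|T|},\qquad N=\av{|\nabla z|^2},\qquad Q(A)=\frac{3P^2N}{\theta^2(1-\theta)^2}.
\]
The ratio $Q$ is unchanged by dilations, by passing to a finite cover of $T$ and by taking complements. A lamellar set of period $L$ has $P=2/L$ and $N=\theta^2(1-\theta)^2L^2/12$, hence $Q=1$. By the arithmetic-geometric mean inequality,
\begin{equation}\label{amgm}
\frac{E^\gamma_T(u)}{|T|}=P+4\gamma N\ge e(\gamma,m)\,Q(A)^{1/3},
\end{equation}
with equality exactly when $P=8\gamma N$.

Let $q_n(\theta)\le1$ be the infimum of $Q$ over all flat $n$-tori and all sets of volume fraction $\theta$. Then \eqref{goal} holds on all tori if and only if $q_n(\theta)=1$. Clearly $q_n(\theta)=q_n(1-\theta)$ and $q_{n+1}\le q_n$. The infimum may be restricted to cubic tori. Indeed, a linear map close to the identity changes $Q$ by a factor close to $1$, such a map can be chosen to make the lattice rational, and a rational lattice has a cubic sublattice.

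\begin{lemma}\label{cont}
The function $q_n$ is positive and continuous on $(0,1)$.
\end{lemma}

\begin{proof}
If $\rho_t$ is the mollification of $\rho$ at scale $t$, then
\[
\theta(1-\theta)=\av{\rho(\rho-\rho_t)}+\av{\nabla z\cdot\nabla\rho_t}\le CtP+C\sqrt N/t.
\]
Optimizing in $t$ gives $q_n>0$.

Now fix $c>0$; constants will depend only on $c$ and $n$. Let $A$ be a subset of a cubic torus with $2c\le\theta\le1-2c$ and $Q(A)\le2$. We may assume that $P=1$, so that $N\le1$, and that the side of the torus is at least $1$. Starting from the period cube, we bisect a cube into $2^n$ children whenever its side is at least $2$ and the mean of $\rho$ on every child lies in $[-c,c]$. This ends with a partition into cubes $K_i$ of sides $L_i\ge1$ with $|K_i\setminus A|\ge c|K_i|$. If $L_i\ge2$, the mean of $\rho$ on some child of $K_i$ exceeds $c$ in absolute value. Testing $-\Delta z=\rho$ with a cut-off function on that child gives $L_i^2|K_i|\le C\int_{K_i}|\nabla z|^2$. Hence $\sum L_i^2|K_i|\le C|T|$.

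For small $\delta>0$ divide $K_i$ into $k^n$ equal cubes, where $k=\lfloor(c/\delta)^{1/n}\rfloor$. One of them contains a volume at least $\delta|K_i|$ of the complement of $A$. Shrink it until this volume is exactly $\delta|K_i|$, and add it to $A$. Doing so for every $i$ gives a set of volume fraction $\theta+\delta$ with $P'\le1+C\delta^{1-1/n}$. On $K_i$ the change in $\rho$ has zero mean and squared $L^2$ norm at most $\delta|K_i|$. The Poincar\'e inequality on each $K_i$ therefore gives $\sqrt{N'}\le\sqrt N+C\sqrt\delta$. So $q_n(\theta+\delta)\le q_n(\theta)+C\sqrt\delta$, and taking complements gives the same bound for $q_n(\theta-\delta)$.
\end{proof}

We also record the classical comparison with discs, cf. \cite{OK,CO}.

\begin{lemma}\label{hex}
If $|2\theta-1|\ge0.31$, then $q_n(\theta)<1$.
\end{lemma}

\begin{proof}
We may take $n=2$ and $\theta\le0.345$. Let $T=\mathbb C/(\Z+\omega\Z)$ with $\omega=e^{i\pi/3}$. By Kronecker's limit formula, the Green's function of $T$ with zero mean is
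\[
-\frac1{2\pi}\log\big(2\pi|\eta(\omega)|^2|x|\big)+\frac{|x|^2}{4|T|}+h(x)\qquad\text{for }|x|<1,
\]
where $\eta$ is Dedekind's function, $h$ is harmonic and $h(0)=0$. Integrating twice over a disc of radius $r$ and area $\theta|T|$ gives
\[
N=\tfrac14\theta r^2(\theta-\log\theta-c_0),\qquad c_0=\log\big(2\pi\sqrt3\,|\eta(\omega)|^4\big)-\tfrac12=0.9975\ldots
\]
Since $P=2\theta/r$, we have $Q<1$ as soon as $3\theta(\theta-\log\theta-0.997)-(1-\theta)^2<0$. The left side is increasing on $(0,0.345]$ and is less than $-0.002$ at the right endpoint.
\end{proof}

\section{A lower bound for the torsional rigidity}

In this section $U\subset T$ is an open set of finite perimeter with $0<|U|<|T|$ and $\partial U=\Gamma\cup\Sigma$. We assume that $\Gamma$ is a $C^{3,\alpha}$ hypersurface, relatively open in $\partial U$, with $U$ on one side of it. We also assume that $\Sigma$ is compact, of Hausdorff dimension at most $n-8$, and empty if $n\le7$. Finally, the mean curvature $H=\dv_\Gamma\nu$, where $\nu$ is the outer normal, is supposed bounded.

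Let $w\in H^1_0(U)$ solve $-\Delta w=1$. Then $w>0$ in $U$, $w$ is $C^3$ up to $\Gamma$, and $\nabla w\ne0$ on $\Gamma$. We put
\[
r=|\nabla w|,\qquad p=\sqrt{|\nabla w|^2+2w}.
\]
Note that $\int_Up^2=3\int_Uw$. In a slab, $p$ is constant and equal to the half-width.

\begin{prop}\label{torsion}
For every $f\in C^1(T)$,
\begin{equation}\label{green}
\int_\Gamma fr=\int_Uf-\int_U\nabla w\cdot\nabla f.
\end{equation}
Moreover,
\begin{equation}\label{polya}
\int_U\frac{dx}{p}\le\Per(U)-\frac14\int_\Gamma Hr.
\end{equation}
\end{prop}

\begin{proof}
By the assumption on $\Sigma$ there are Lipschitz functions $0\le\zeta_j\le1$, vanishing near $\Sigma$, with $\zeta_j\to1$ pointwise off $\Sigma$ and $\nabla\zeta_j\to0$ in $L^4$. The divergence theorem gives \eqref{green} with $\zeta_jf$ in place of $f$. Taking $f=1$ shows that $r\in L^1(\Gamma)$, and \eqref{green} follows in the limit.

Set $b=-\nabla w$, $M=Db$ and $Z=b-Mb$. The matrix $M$ is symmetric with trace $1$, and
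\begin{equation}\label{ids}
\nabla p=-\frac Zp,\qquad \nabla|b|^2=2(b-Z),\qquad \dv Z=1-|M|^2.
\end{equation}
Consider the vector field
\[
Y=\frac bp-\frac{|b|^2}{4p^3}\,Z.
\]
From \eqref{ids} we get
\[
\dv Y=\frac1p+\frac1{4p^3}\Big(2b\cdot Z+2|Z|^2-\frac{3|b|^2|Z|^2}{p^2}+|b|^2|M|^2-|b|^2\Big).
\]
Since $2b\cdot Z-|b|^2=|Z|^2-|Mb|^2$, this becomes
\begin{equation}\label{divY}
\dv Y=\frac1p+\frac1{4p^3}\Big(\frac{6w|Z|^2}{p^2}+|b|^2|M|^2-|Mb|^2\Big)\ge\frac1p+\frac{|Z|^2}{4np^3}.
\end{equation}
To check the last inequality, choose axes with $b=re_1$. Then $Z_1=r\sum_{j>1}M_{jj}$ and $Z_j=-rM_{1j}$ for $j>1$, while $|b|^2|M|^2-|Mb|^2=r^2\sum_{j>1}|Me_j|^2$.

On $\Gamma$ we have $b=r\nu$, $p=r$ and $M\nu\cdot\nu=1-rH$, so that $Y\cdot\nu=1-rH/4$. In $U$, using $r\le p$,
\[
2\zeta_j|\nabla\zeta_j||Y|\le2|\nabla\zeta_j|+\frac{\zeta_j^2|Z|^2}{4np^3}+\frac n4\,r|\nabla\zeta_j|^2.
\]
Integrating $\dv(\zeta_j^2Y)$ and using \eqref{divY}, we find
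\[
\int_U\frac{\zeta_j^2}{p}\le\int_\Gamma\zeta_j^2\Big(1-\frac{rH}4\Big)+\int_U\Big(2|\nabla\zeta_j|+\frac n4\,r|\nabla\zeta_j|^2\Big).
\]
The last integral tends to zero because $r\in L^2(U)$, and \eqref{polya} follows.
\end{proof}

When $H\ge0$, \eqref{polya} and H\"older's inequality give P\'olya's bound $\int_Uw\ge|U|^3/(3\Per(U)^2)$.

\section{Existence of a critical mass}

The next proposition is the main step. As the infimum $q_n$ need not be attained, we replace almost minimizers by solutions of a penalized problem, as in \cite{CL,AFM}.

\begin{prop}\label{nomin}
Suppose that $q_n$ has a local minimum, not necessarily strict, at $\theta_0\in(1/3,2/3)$. Then $q_n(\theta_0)=1$, and every set of volume fraction $\theta_0$ with $Q=1$ is lamellar.
\end{prop}

\begin{proof}
Let $q=q_n(\theta_0)$, and let $I\subset(1/3,2/3)$ be a closed interval centered at $\theta_0$ on which $q_n\ge q$.

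\smallskip\noindent{\bf Step 1.} For small $\e>0$ choose a torus $T$ and a set $A_0\subset T$ of volume fraction $\theta_0$ with $P=1$ and $\log Q(A_0)\le\log q+\e^2$. Let $z_0$ be its potential. Among sets $A\subset T$ with $\theta\in I$ we minimize
\[
\mathcal G(A)=\log Q(A)+\av{|\nabla(z-z_0)|^2}+(\theta-\theta_0)^2.
\]
If $\mathcal G(A)\le\mathcal G(A_0)$, the last two terms are at most $\e^2$ and $\log q\le\log Q(A)\le\log q+\e^2$. As $q>0$, it follows that $N$ is bounded above and below and that $P=1+O(\e)$. Here and below the constants in $O(\e)$ do not depend on $T$. A minimizer $A$ therefore exists, and its volume fraction is interior to $I$.

On the fixed torus $T$, the nonlocal terms are Lipschitz with respect to the $L^1$ distance between sets, cf. \cite[Section 2]{AFM}. Hence $\Per(A)\le\Per(A')+C_T|A\triangle A'|$ whenever $|A\triangle A'|$ is small. By the regularity theory for such sets \cite[Part III]{Ma}, $A$ and its complement are equivalent to open sets $U_1$ and $U_2$ with a common boundary. This boundary is a $C^{1,\alpha}$ hypersurface $\Gamma$ away from a closed set of dimension at most $n-8$, which is empty if $n\le7$. A normal velocity $X$ changes $P$, $N$ and $\theta$ at the rates $\av{HX}_\Gamma$, $2\av{zX}_\Gamma$ and $\av X_\Gamma$, where $H$ is the mean curvature of $\partial U_1$. Writing $\theta_1=\theta$ and $\theta_2=1-\theta$, we obtain the Euler--Lagrange equation
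\begin{equation}\label{EL}
\frac HP+\frac zN=\frac1{\theta_1}-\frac1{\theta_2}-f\quad\text{on }\Gamma,\qquad f=z-z_0+\theta-\theta_0.
\end{equation}
Since $z,z_0\in C^{1,\alpha}(T)$, $H$ is bounded and $\Gamma$ is $C^{3,\alpha}$. So Section 3 applies to $U_1$ and $U_2$. Because $\av{\chi_A(z-z_0)}=\av{\nabla z\cdot\nabla(z-z_0)}$, we have
\begin{equation}\label{small}
\av{\chi_{U_i}f}=O(\e),\qquad\av{|\nabla f|^2}=O(\e^2).
\end{equation}
We now dilate by a factor $1+O(\e)$ to make $P=1$. The quantities $H/P$ and $z/N$ are scale invariant, so \eqref{EL} and \eqref{small} persist with $f$ composed with the dilation.

\smallskip\noindent{\bf Step 2.} Let $w_i,r_i,p_i$ be the functions of Section 3 for $U_i$, with $w_i$ extended by zero, and set $\tau_i=3\av{w_i}/\theta_i^3$. The function $\varphi=\theta_2w_1-\theta_1w_2$ satisfies
\[
\av{\nabla z\cdot\nabla\varphi}=\av{\rho\varphi}=\theta_2^2\av{w_1}+\theta_1^2\av{w_2}=\av{|\nabla\varphi|^2}.
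\]
Since $N=Q\theta_1^2\theta_2^2/3$, this gives
\begin{equation}\label{split}
Q=\theta_1\tau_1+\theta_2\tau_2+\frac{3}{\theta_1^2\theta_2^2}\av{|\nabla(z-\varphi)|^2}.
\end{equation}
In particular $\tau_i$ and $\av{|\nabla w_i|^2}=\av{w_i}$ are bounded. Next put
\[
\delta_i=\frac1{|T|}\int_{U_i}\Big(\frac2{p_i}+\frac{p_i^2}{\theta_i^3}-\frac3{\theta_i}\Big).
\]
The integrand is nonnegative and vanishes only where $p_i=\theta_i$. Inequality \eqref{polya} for $U_1$ and $U_2$ reads
\begin{equation}\label{two}
\tau_1-1\ge\tfrac12\av{Hr_1}_\Gamma+\delta_1,\qquad\tau_2-1\ge-\tfrac12\av{Hr_2}_\Gamma+\delta_2.
\end{equation}
By \eqref{green} and \eqref{small} we have $\av{r_i}_\Gamma=\theta_i$, $\av{fr_i}_\Gamma=O(\e)$ and
\[
\av{zr_1}_\Gamma=N-\theta_2\av{w_1},\qquad\av{zr_2}_\Gamma=-N+\theta_1\av{w_2}.
\]
Multiplying \eqref{EL} by $r_i$ and integrating, we find
\[
\av{Hr_1}_\Gamma=\frac{\theta_1}{\theta_2}\Big(\frac{\tau_1}Q-1\Big)+O(\e),\qquad
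-\av{Hr_2}_\Gamma=\frac{\theta_2}{\theta_1}\Big(\frac{\tau_2}Q-1\Big)+O(\e).
\]
We insert this in \eqref{two} and use $Q\le1+O(\e)$ to get
\begin{equation}\label{key}
\Big(1-\frac{\theta_i}{2(1-\theta_i)}\Big)(\tau_i-1)\ge\delta_i-O(\e),\qquad i=1,2.
\end{equation}
The first factor is bounded below by a positive constant, because $\theta\in I\subset(1/3,2/3)$. Hence $\tau_i\ge1-O(\e)$, and \eqref{split} gives $Q\ge1-O(\e)$. Letting $\e\to0$ we conclude that $q=1$.

\smallskip\noindent{\bf Step 3.} If $Q(A_0)=1$, the preceding steps apply with $\e=0$ and $A=A_0$. Then \eqref{key} and \eqref{split} force $p_i\equiv\theta_i$ and $\nabla z=\nabla\varphi$. Thus $\varphi$ is continuous, and it vanishes on the common boundary of $U_1$ and $U_2$.

Consider a component of the lift of $U_i$ to $\R^n$. By \eqref{ids}, $Mb=b$ and $|M|^2=1$ there. The entries of $M$ are harmonic, so $0=\Delta|M|^2=2|\nabla M|^2$ and $M$ is constant. Differentiating $Mb=b$ gives $M^2=M$, so $M=\xi\otimes\xi$ for a unit vector $\xi$. Hence $b=(x\cdot\xi-c)\xi$ and $2w_i=\theta_i^2-(x\cdot\xi-c)^2$ for some constant $c$. As $w_i$ vanishes on the boundary of the component, the component is the whole slab $\{|x\cdot\xi-c|<\theta_i\}$. Disjoint slabs are parallel, and those of $U_1$ and $U_2$ alternate since the two sets have the same boundary. So $A_0$ is lamellar.
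\end{proof}

\begin{thm}\label{critical}
For every $n\ge2$ there is a number $m_n\in[0,0.31)$ with the following properties, where $m=2\theta-1$.
\begin{itemize}
\item[(i)] $q_n(\theta)=1$ if and only if $|m|\le m_n$.
\item[(ii)] If $|m|<m_n$, the only sets with $Q=1$ are the lamellar ones.
\item[(iii)] $q_n$ is a strictly decreasing function of $|m|$ on $[m_n,1/3]$.
\end{itemize}
\end{thm}

\begin{proof}
The set $S=\{q_n=1\}$ is symmetric about $1/2$. By Lemmas \ref{cont} and \ref{hex} it is a compact subset of $(0.345,0.655)$. It contains $1/2$, because \eqref{goal} holds for $m=0$ on cubic tori of every dimension \cite[Theorem 4.2]{R2}. If $S$ were not an interval, $q_n$ would have a local minimum smaller than $1$ between two points of $S$, contrary to Proposition \ref{nomin}. This proves (i). Every interior point of $S$ is a local minimum of $q_n$, which gives (ii).

Finally, let $\theta_*=\min S$, and suppose that $1/3\le a<b\le\theta_*$ and $q_n(a)\ge q_n(b)$. Then the minimum of $q_n$ on $[a,\theta_*]$ is less than $1$ and is attained at an interior point. This again contradicts Proposition \ref{nomin}.
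\end{proof}

\section{Two estimates for plane curves}

For $R>0$ we define
\[
h_R(\kappa)=\max_{0\le a\le1/R}\,(2a\kappa-a^2).
\]
This function is nonnegative and nonincreasing in $R$, and $h_R(\kappa)\le\kappa^2-(|\kappa|-1/R)_+^2$.

Pestov and Ionin \cite{PI} proved that a closed curve enclosing no large disc has a point of large curvature. We need an integral version. For convex curves the sharp bound on $\int\kappa^2$ in terms of the inradius is due to Henrot and Mounjid \cite{HM}, and it involves the same integral as the constant below.

\begin{lemma}\label{tips}
Let $\Gamma$ be a positively oriented $C^2$ Jordan curve with curvature $\kappa$, enclosing no disc of radius greater than $R$. Then
\[
\int_\Gamma h_R(\kappa)\,ds\ge\frac{c_*}R,\qquad c_*:=8\int_0^{\pi/2}\sqrt{\cos t}\,dt-4=5.585\ldots
\]
\end{lemma}

\begin{proof}
By scaling we take $R=1$. For an arc $I\subset\Gamma$ let $|I|$ be its length, $c(I)$ the distance between its endpoints, $\alpha(I)=\frac12\int_I\kappa\,ds$ and $\mu(I)=\int_Ih_1(\kappa)\,ds$. We call $I$ a \emph{cap} if its endpoints are distinct and lie on the boundary of one open disc enclosed by $\Gamma$. The contact points of such a disc occur in the same cyclic order on the circle and on $\Gamma$. By the theorem of turning tangents, $2\alpha(I)\in(0,2\pi)$ is then the angle of the corresponding arc of the circle. So $c=2r\sin\alpha$, where $r\le1$ is the radius, and the chord makes the angle $\alpha$ with the tangent of $\Gamma$ at both ends.

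For a cap with $\alpha\le\pi/2$ we set
\[
W(I)=4\int_0^{\alpha}\sqrt{\cos t}\,dt-c,\qquad V(I)=\min\{W(I),c_*/2\},
\]
and for $\alpha\ge\pi/2$ we set $V(I)=c_*/2$. The definitions agree at $\alpha=\pi/2$ since $c\le2$. For fixed $r\le1$, the derivative $\partial_\alpha W=4\sqrt{\cos\alpha}-2r\cos\alpha$ is nonnegative and nonincreasing. Hence for fixed $r$, $V$ is a concave function of $\alpha\in[0,\pi]$ vanishing at $0$, and so it is subadditive. We claim that
\begin{equation}\label{cap}
\mu(I)\ge V(I)\qquad\text{for every cap }I.
\end{equation}

Suppose not. Then for some $\e>0$ there are caps with $V(I)\ge\mu(I)+\e|I|$; call them bad. Very short caps are not bad, since for them
\[
V(I)\le4\alpha-c=\int_I(2\kappa-1)\,ds+o(|I|)\le\mu(I)+o(|I|).
\]
By compactness there is a shortest bad cap $I$. Let $B$ be its disc and $x$ the center. If $\partial B$ touched $I$ at an interior point, that point would split $I$ into two caps, one of them bad by subadditivity. So $\partial B$ touches $I$ only at the endpoints.

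Consider the region bounded by $I$ and the two radii to its endpoints. Every point in the closure of this region has a nearest point of $\Gamma$ on $I$. Indeed, if a shortest segment to $\Gamma$ meets one of the radii, then the end of that radius is also a nearest point. Join the two radii inside the region by a small circular arc centered at $x$. One end of the arc has a nearest point in the first half of $I$, and the other end has one in the second half. By connectedness, some point of the arc has nearest points in both halves. As the arc shrinks to $x$, these converge to the two endpoints of $I$. They therefore bound caps $I'\subset I$ with $|I\setminus I'|\to0$, and $I'\ne I$ because a cap determines its disc.

If $\alpha=\alpha(I)>\pi/2$ or $\alpha(I')>\pi/2$, then $V(I')\ge V(I)$ for $I'$ close to $I$. Otherwise the first variations of $c$ and $\alpha$ with respect to the endpoints give
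\[
W(I)-W(I')=\int_{I\setminus I'}\big(2\kappa\sqrt{\cos\alpha}-\cos\alpha\big)\,ds+o(|I\setminus I'|).
\]
The integrand is at most $h_1(\kappa)$. In either case $V(I)-V(I')\le\mu(I\setminus I')+o(|I\setminus I'|)$, so $I'$ is bad when it is close enough to $I$. This contradiction proves \eqref{cap}.

The center of a largest enclosed disc lies in the convex hull of two or three of its contact points. These divide $\Gamma$ into caps $I_j$ with $\alpha_j\le\pi/2$ and $\sum\alpha_j=\pi$. By concavity $V(I_j)\ge c_*\alpha_j/\pi$, and summing \eqref{cap} gives $\mu(\Gamma)\ge c_*$.
\end{proof}

The second estimate will be applied along each trajectory of the curve shortening flow. From now on we fix
\[
t_*=\frac9{20},\qquad G(x)=\begin{cases}x-x^2/3&\text{for }0\le x\le3/2,\\ 3/4&\text{for }x\ge3/2.\end{cases}
\]

\begin{lemma}\label{traj}
Let $\kappa:[0,t_*]\to\R$ be continuous, and set $J(t)=\exp(-\int_0^t\kappa^2)$ and $\ell(t)=\int_t^{t_*}|\kappa|$. Then
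\begin{equation}\label{trajineq}
2\int_0^{t_*}G(\ell)\,|\kappa|J\,dt+\frac{11}{20}\int_0^{t_*}h_{8/5}(\kappa)\,J\,dt\le1-J(t_*).
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda=1-J(t_*)=\int_0^{t_*}\kappa^2J$. We may assume $\lambda\in(0,1)$. Define $a,b>0$ by
\[
a^2=\frac{t_*(2-\lambda)}{2\lambda},\qquad
b^2=\frac{-\log(1-\lambda)-\lambda+\lambda^2/2}{\lambda^2}=1+\frac\lambda3+\frac{\lambda^2}4+\frac{\lambda^3}5+\cdots
\]
Put $y(t)=\int_0^t|\kappa|J$. Since $\int_0^t\kappa^2J^2=(1-J(t)^2)/2$, the Cauchy--Schwarz inequality gives $y(t)^2\le t(1-J(t)^2)/2$. In particular $y(t_*)\le a\lambda$. Integrating by parts and using Cauchy--Schwarz again,
\[
\int_0^{t_*}\ell\,|\kappa|J=\int_0^{t_*}|\kappa|\,y\le\frac{t_*}2\Big(\int_0^{t_*}\kappa^2(1-J^2)\Big)^{1/2}=\frac{t_*b\lambda}2.
\]
The function $G$ is concave, and $yG(x/y)$ is nondecreasing in both $x$ and $y$. By Jensen's inequality,
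\[
\int_0^{t_*}G(\ell)|\kappa|J\le a\lambda\,G\Big(\frac{t_*b}{2a}\Big).
\]
For the other term, observe that
\[
\lambda\big(1-\tfrac58a\big)\le\int_0^{t_*}|\kappa|\big(|\kappa|-\tfrac58\big)J\le\sqrt\lambda\,\Big(\int_0^{t_*}\big(|\kappa|-\tfrac58\big)_+^2J\Big)^{1/2}.
\]
Hence $\int_0^{t_*}h_{8/5}(\kappa)J\le\lambda-\lambda(1-\frac58a)_+^2$. It remains to show that
\[
\Psi(a,b):=2a\,G\Big(\frac{t_*b}{2a}\Big)+\frac{11}{20}\Big(1-\big(1-\tfrac58a\big)_+^2\Big)\le1.
\]

If $\lambda\le0.3$, then $b-1\le(b^2-1)/2\le0.217\lambda$. Also $a\lambda\le0.339$, so that $t_*/(6a)\ge0.221\lambda$. In this range $t_*b/(2a)<3/2$, and
\[
\Psi\le1+t_*\Big(b-1-\frac{t_*b^2}{6a}\Big)\le1.
\]
For the other values we use that $\Psi$ is nondecreasing in both variables, while $a$ decreases and $b$ increases with $\lambda$. Evaluating $a$ and $b$ at the appropriate endpoints gives
\[
\begin{array}{c|cccc}
\lambda\in&[0.3,0.6]&[0.6,0.9]&[0.9,0.995]&[0.995,1)\\ \hline
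a\le&1.130&0.725&0.525&0.477\\
b\le&1.175&1.494&2.202&\infty\\
\Psi\le&0.991&0.954&0.981&0.995
\end{array}
\]
and the proof is complete.
\end{proof}

\section{Two-dimensional minimality of stripes}

In this section $n=2$. The constants are adapted to stripes of width $2$ separated by gaps of width $3$, for which $\theta=2/5$. For a smooth open set $D$ in a flat torus and a Lipschitz function $\psi\ge0$ we define
\[
\I(D,\psi)=\frac53\Per(D)+\frac{10}3\int_D\Big(\psi-\frac34\Big)-\int\Big(|\nabla\psi|^2+\frac43\psi\Big),
\]
the last integral being over the whole torus. We use the same notation in $\R^2$ when $D$ is bounded and $\psi$ has compact support. Our goal is to find, for each connected $D$, a function $\psi$ with $\I(D,\psi)\ge0$.

The basic choice is $\psi_D=\frac34+F(d)$, where $d$ is the signed distance to $\partial D$, positive inside, and
\[
F(t)=-G(-t)\ \text{ for }t\le0,\qquad F(t)=t-\tfrac12t^2\ \text{ for }0\le t\le1,\qquad F(t)=\tfrac12\ \text{ for }t\ge1.
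\]
We have $F'^2+2F=1$ for $t>0$ and $F'^2-\frac43F=1$ for $t<0$. If $l(t)$ is the length of $\{d=t\}$, the coarea formula therefore gives
\begin{equation}\label{web}
\I(D,\psi_D)=\frac53\Per(D)-\int_{-3/2}^12F'(t)^2\,l(t)\,dt.
\end{equation}
We note that
\begin{equation}\label{moments}
\int_{-3/2}^12F'^2\,dt=\frac53,\qquad\int_{-3/2}^12tF'^2\,dt=-\frac5{24}.
\end{equation}
To bound $l$ we use the inequality of Fiala, Hartman and Sz.-Nagy for parallel curves, see \cite{Ha,SN} and \cite[\S3]{BZ}. If $S$ is a compact connected flat surface with nonempty smooth boundary and Euler characteristic $\chi(S)$, then
\begin{equation}\label{nagy}
\mathcal H^1\big(\{x\in S:\operatorname{dist}(x,\partial S)=t\}\big)\le\big(\mathcal H^1(\partial S)-2\pi\chi(S)\,t\big)_+\quad\text{for a.e. }t>0.
\end{equation}
This applies to the exterior of a Jordan curve with $\chi=-1$, as one sees by placing the curve in a large torus.

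For a simply connected $D$ these facts leave a deficit of $2\pi\cdot\frac5{24}=\frac{5\pi}{12}$. The curve shortening flow makes up for it.

\begin{prop}\label{bubble}
Let $D\subset\R^2$ be the interior of a smooth Jordan curve. Then there is a compactly supported Lipschitz function $\psi$ with $0\le\psi\le17/12$ and $\I(D,\psi)\ge0$.
\end{prop}

\begin{proof}
If $|D|\le\frac23\Per(D)$ we take $\psi=0$. Otherwise the isoperimetric inequality gives $|D|>16\pi/9$. Let $\partial D$ evolve with normal velocity equal to its curvature. By the theorems of Gage--Hamilton and Grayson \cite{GH,Gr}, it remains a smooth Jordan curve $\partial D_t$ for $t<|D|/2\pi$, and $|D_t|=|D|-2\pi t$. Thus $D'=D_{t_*}$ is well defined and $|D'|>0.87\pi$, whence $\Per(D')>0.93\cdot2\pi$. Let $d$ be the signed distance to $\partial D'$, and let $B_r(x_0)$ be a largest disc in $D'$.

\smallskip\noindent{\bf Step 1.} Set $\beta=0$ if $r\le8/5$, and otherwise
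\[
\beta(x)=\frac16\Big(1-\frac{|x-x_0|^2}{(r-1)^2}\Big)_+.
\]
We take $\psi=\psi_{D'}+\beta$, so that $0\le\psi\le17/12$. As $\beta$ is supported in $\{d\ge1\}$, where $\psi_{D'}$ is constant,
\[
\I(D',\psi)=\I(D',\psi_{D'})+g,\qquad g:=\int(2\beta-|\nabla\beta|^2).
\]
Here $g=0$ if $r\le8/5$, and $g=\frac\pi6\big((r-1)^2-\frac13\big)$ otherwise. By \eqref{nagy}, the parallel curves of $\partial D'$ satisfy $l(t)\le\Per(D')-2\pi t+2\pi(t-0.93)_+$. So \eqref{web} and \eqref{moments} give
\begin{equation}\label{step1}
\I(D',\psi)\ge-\frac{5\pi}{12}-\frac\pi3(0.07)^4+g>-1.31+g.
\end{equation}

\smallskip\noindent{\bf Step 2.} We have $|\psi-\frac34|\le G(|d|)$ everywhere. Indeed $|F(t)|\le G(|t|)$, and on the support of $\beta$ we have $F(d)+\beta\le\frac23=G(1)$. Consequently
\begin{equation}\label{change}
\I(D,\psi)-\I(D',\psi)\ge\frac53\Big(\Per(D)-\Per(D')-2\int_{D\triangle D'}G(|d|)\Big).
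\end{equation}
Follow a point of $\partial D$ along the flow, and let $\kappa(t)$ be the curvature at its position at time $t$. In the notation of Lemma \ref{traj}, the length element at that position is $J(t)$ times the initial one, and the distance from it to $\partial D'$ is at most $\ell(t)$. Every point of $D\triangle D'$ lies on some $\partial D_t$, so by the area formula
\[
\int_{D\triangle D'}G(|d|)\le\int_{\partial D}\int_0^{t_*}G(\ell)|\kappa|J\,dt\,ds.
\]
Also $\Per(D)-\Per(D')=\int_{\partial D}(1-J(t_*))\,ds$. Integrating \eqref{trajineq} over $\partial D$, we deduce from \eqref{change} that
\begin{equation}\label{step2}
\I(D,\psi)-\I(D',\psi)\ge\frac{11}{12}\int_0^{t_*}\int_{\partial D_t}h_{8/5}(\kappa)\,ds\,dt.
\end{equation}

\smallskip\noindent{\bf Step 3.} Let $R=\max\{r,8/5\}$. By comparison with shrinking circles, $D_t$ contains no disc of radius greater than $R(t)=\sqrt{R^2+2(t_*-t)}$. Since $h_{8/5}\ge h_{R(t)}$, Lemma \ref{tips} bounds the right side of \eqref{step2} from below by
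\[
\frac{11}{12}\int_0^{t_*}\frac{5.58}{R(t)}\,dt=5.115\,\big(\sqrt{R^2+0.9}-R\big).
\]
This is a convex function of $R$. Writing $R=8/5+x$ and using the tangent line at $x=0$, we see that it is at least $1.33-0.72x$. In both cases of Step 1 we have $g\ge0.62x+0.5x^2$. With \eqref{step1} we conclude that
\[
\I(D,\psi)\ge0.02-0.1x+0.5x^2>0.\qedhere
\]
\end{proof}

\begin{prop}\label{component}
Let $D$ be a smooth connected open subset of a flat two-dimensional torus $T$. Then $\I(D,\psi)\ge0$ for some Lipschitz function $\psi$ on $T$ with $0\le\psi\le17/12$.
\end{prop}

\begin{proof}
Suppose that a component $K$ of $T\setminus D$ is a topological disc with $\Per(K)<3\pi$. It lifts to the plane, so $|K|\le\frac34\Per(K)$ by the isoperimetric inequality. For any $\psi\le17/12$,
\[
\I(D,\psi)-\I(D\cup K,\psi)\ge\frac53\Per(K)-\frac{20}9|K|\ge0.
\]
We may therefore assume that there is no such $K$. If now $D=T$, we take $\psi=5/4$.

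If $\overline D$ is a topological disc, we apply Proposition \ref{bubble} to a lift of $D$ and take the maximum of the lattice translates of the resulting function. Passing to this periodic function does not decrease the first integral in $\I$ and does not increase the second.

In the remaining case $\chi(\overline D)\le0$. We apply \eqref{nagy} to $\overline D$ and to the components of $T\setminus D$, whose Euler characteristics add up to $-\chi(\overline D)$. The discs among these have perimeter at least $3\pi$, so the positive part in \eqref{nagy} can be dropped for $t\le3/2$. This gives $l(t)\le\Per(D)-2\pi\chi(\overline D)t$ for a.e. $t\in(-3/2,1)$. By \eqref{web} and \eqref{moments}, $\I(D,\psi_D)\ge-\frac{5\pi}{12}\chi(\overline D)\ge0$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
We have $m_2\ge1/5$. Consequently, if $\Omega$ is any flat two-dimensional torus or any rectangle, $\gamma>0$ and $|m|\le1/5$, then
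\[
E^\gamma_\Omega(u)\ge e(\gamma,m)\,|\Omega|
\]
for every $u\in BV(\Omega;\{\pm1\})$ of mean $m$. If $|m|<1/5$, equality holds if and only if $u$, extended by even reflection in the case of a rectangle, is lamellar with period $L(\gamma,m)$.
\end{thm}

\begin{proof}
Let $A\subset T$ be a smooth open set with $\theta=2/5$. Let $D_j$ be its components and $\psi_j$ the functions given by Proposition \ref{component}, and put $\psi=\max_j\psi_j$. Then $\psi_j\le\psi\le\sum_i\psi_i$ and $|\nabla\psi|^2\le\sum_i|\nabla\psi_i|^2$ a.e., so
\[
\I(A,\psi)\ge\sum_j\I(D_j,\psi_j)\ge0.
\]
On the other hand $\rho=\chi_A-\frac25$ and $\frac52|A|=|T|$. Using $\av{\rho\psi}=\av{\nabla z\cdot\nabla\psi}$, we get
\[
\frac{\I(A,\psi)}{|T|}=\frac53P+\frac{10}3\av{\rho\psi}-\av{|\nabla\psi|^2}-1\le\frac53P+\frac{25}9N-1.
\]
The same reasoning applies to every dilation of $A$ and $T$. Therefore
\[
1\le\min_{s>0}\Big(\frac{5P}{3s}+\frac{25Ns^2}9\Big)=\Big(\frac{625}{12}P^2N\Big)^{1/3}=Q(A)^{1/3}.
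\]
Any set of finite perimeter can be approximated in $L^1$ and in perimeter by smooth sets of the same area. Hence $q_2(2/5)=1$, and Theorem \ref{critical} gives $m_2\ge1/5$.

The statements for tori now follow from \eqref{amgm} and Theorem \ref{critical}, since a lamellar set has $P=8\gamma N$ exactly when its period is $L(\gamma,m)$. For a rectangle, even reflection of $u$ and $v$ produces a configuration on the torus with doubled sides, with the same mean and the same energy per unit area.
\end{proof}

We end by returning to the cascade of \cite{MS}, in any dimension and with no thinness assumption.

\begin{cor}\label{cascade}
Let $n\ge2$.
\begin{itemize}
\item[(i)] Suppose $|m|\le m_n$, which for $n=2$ includes all $|m|\le1/5$. Let $k$ be a positive integer and $\gamma=6k^3/(1-m^2)^2$. Then in every box $(0,a_1)\times\dots\times(0,a_{n-1})\times(0,1)$ the energy has a lamellar global minimizer with $k$ interfaces orthogonal to the last axis. If $|m|<m_n$, all minimizers are lamellar.
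\item[(ii)] Suppose $|m|>m_n$. Then for all sufficiently large $\gamma$ no minimizer on $\R^n/\Z^n$ is lamellar.
\end{itemize}
\end{cor}

\begin{proof}
In (i) we have $L(\gamma,m)=2/k$. A lamellar function of $x_n$ with this period which is even about $x_n=0$ is also even about $x_n=1$. It has $k$ interfaces in the box and energy density $e(\gamma,m)$. The conclusion follows by reflection from \eqref{amgm} and Theorem \ref{critical}.

For (ii) choose $u$ on $\R^n/\Z^n$ with mean $m$ and $Q<1$. For a positive integer $j$, the function $u(jx)$ has energy $jP+4\gamma N/j^2$. The minimum of this over $j$ is $(Q^{1/3}+o(1))\,e(\gamma,m)$ as $\gamma\to\infty$, whereas every lamellar pattern has energy at least $e(\gamma,m)$.
\end{proof}

\begin{rmrk}
We have not determined $m_2$ exactly; the conjectured value is about $0.30$. By Theorem \ref{critical}, any improvement of the lower bound needs to be checked at one mass only. For $3\le n\le7$ one has $m_n>0$ by \cite[Theorem B]{R2}, but Sections 5 and 6 are two-dimensional and give no explicit lower bound for $m_3$. When the period $L(\gamma,m)$ does not fit the domain, our lower bound remains valid but does not identify the minimizer.
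\end{rmrk}

\end{document}
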